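\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rat}{\mathcal{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Non-integrability on diffeomorphism groups]{Sobolev metrics on diffeomorphism groups, first integrals and non-integrability in higher dimensions}
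\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the analytic first integrals of Euler--Arnold equations on the diffeomorphism group of a closed oriented manifold of dimension $n\ge2$. The result covers every nondegenerate $a$-$b$-$c$ metric with $b>0$, in particular the higher-dimensional Camassa--Holm equation and its $H(\mathrm{div})$ version, and the $H^s$ metrics with $s>0$, $s\neq n/2+1$. Every first integral that is analytic near the state of rest, local or nonlocal, is a function of the energy and of the momenta of Killing fields.

If the integrals may also depend on tensor fields carried by the flow, the only new generators are diffeomorphism invariants, which are conserved for every metric. Thus neither the Camassa--Holm hierarchy on the circle nor the angular momenta of the Fisher--Rao metric have a counterpart for these equations.
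\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arnold \cite{A} identified the motions of an ideal fluid with geodesics of a right-invariant metric on a group of diffeomorphisms, and many other evolution equations have since been recognized as Euler--Arnold equations of this kind. On the circle the $H^1$ metric gives the Camassa--Holm equation and its homogeneous part gives the Hunter--Saxton equation. Both are completely integrable, and both have infinitely many conserved quantities that are polynomial in the velocity \cite{CH,CM,HZ}.

On a compact Riemannian manifold $M$ of dimension $n$, Khesin, Lenells, Misio\l ek and Preston \cite{KLMP} placed these metrics in the family
\begin{equation}\label{abc}
\|u\|^2=a\int_M|u|^2\,d\mu+b\int_M(\diver u)^2\,d\mu+c\int_M|du^\flat|^2\,d\mu .
\end{equation}
They showed that the degenerate member $a=c=0$ descends to the Fisher--Rao metric on densities, which is the metric of a round sphere. Its geodesic flow is therefore integrable for every $n$. Integrable equations in several space variables are scarce, and one would like to know whether this example is isolated. The obvious candidates are the case $a=b=c$, which is the higher-dimensional Camassa--Holm or EPDiff equation \cite{HMR,HM}, and the case $c=0$, which is the $H(\mathrm{div})$ equation of shallow water theory and unbalanced optimal transport \cite{KSD,GV}. Both reduce to the Camassa--Holm equation when $n=1$.

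We prove that for $n\ge 2$ these equations have no hidden analytic conservation laws. The same is true of every nondegenerate metric \eqref{abc} that contains the Fisher--Rao term, and of the $H^s$ metrics with $s>0$ and $s\ne n/2+1$. On any closed oriented $M$, \emph{every polynomial first integral is a polynomial in the energy and in the momenta of Killing fields}. The degree is arbitrary, and the kernel of the integral may be any distribution. On the flat torus, for instance, there are exactly $n+1$ independent integrals analytic near $u=0$.

The integrals found in \cite{KLMP} depend on the position in the group as well as on the velocity. They can be written as polynomials in the velocity and in half-densities carried by the flow. We therefore allow dependence on arbitrary advected tensor densities, and prove that the only additional generators are local diffeomorphism invariants (Theorem \ref{main}). In particular, adding any positive multiple of the $L^2$ metric to the Fisher--Rao metric destroys all of its hidden integrals in this class.

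Earlier non-integrability results for equations of Camassa--Holm type concern one space variable and rely on symmetry or Painlev\'e tests \cite{MN,HH}. For ideal fluids, local conservation laws were studied in \cite{O,Se,Sh} and regular Casimirs in \cite{EPT}; non-integrability in two dimensions is posed as Problem 26 in \cite{KMS}. Zakharov and Schulman \cite{ZS} treat nonlocal integrals of wave systems through resonances of the dispersion law, but our equations have no linear part at rest. We know of no earlier classification of nonlocal integrals on $\Diff(M)$ for $n\ge2$.

The proof evaluates a first integral on short waves of momentum. Such waves are transported by the ambient flow, as in the geometric optics approach to fluid stability \cite{FV,LH}, and we record them by a rescaling of Wigner type \cite{LP}. This gives a finite chain of equations for symbols on $T^*M$. A trace-free strain raises the order of the pole that a rational symbol has on the complex cone $\xi\cdot\xi=0$, and this forces every symbol in the chain to be a multiple of the symbol of the energy. On the circle there is no trace-free strain, and the obstruction disappears.

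We add a comment on the scope of the result. We work with smooth fields and use only the infinitesimal form of conservation, so no existence theory is needed. We do not treat the metrics \eqref{abc} with $b=0$, the order $s=n/2+1$, or dependence on the group element other than through advected fields. Nor do we treat integrals that are singular at rest, such as the Casimir $\int (m\wedge dm)^{1/3}$ in dimension three.

The paper is organized as follows. Section \ref{background} fixes the setting and gives examples. In Section \ref{classification} we state the classification and reduce it to an equation on configuration spaces. Section \ref{distant} describes the velocity fields generated by distant momenta. In Section \ref{limit} we pass to the short-wave limit, and in Section \ref{solving} we solve the limit equations.

\section{Geometric background}\label{background}

\subsection{The Euler--Arnold equations}
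Throughout, $M$ is a closed connected oriented Riemannian manifold of dimension $n\ge2$, and $\kk$ is its space of Killing fields. A \emph{momentum} is a smooth one-form density; momenta pair with vector fields by integration. A right-invariant metric on $\Diff(M)$ is given by an inertia operator $A$ from vector fields to momenta. Identifying both with one-forms and writing $\Delta=d\delta+\delta d$, we consider three families:
\begin{itemize}
\item[(A)] $A=a+b\,d\delta+c\,\delta d$ with $b,c>0$ and $a\ge0$, where $a>0$ if $M$ has nonzero harmonic one-forms;
\item[(B)] $A=a+b\,d\delta$ with $a,b>0$;
\item[(C)] $A=(1+\Delta)^s$ with $s>0$ and $s\ne n/2+1$.
\end{itemize}
The first two are exactly the nondegenerate metrics \eqref{abc} with $a,c\geq 0$ and $b>0$.

In each case $K=A^{-1}$ is a symmetric classical pseudodifferential operator. For (C) this is Seeley's theorem \cite{See}, and for (B) it follows from $aK=1-b\,d(a+b\Delta)^{-1}\delta$. Its order is $-r$ and its principal symbol is
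\begin{equation}\label{kappa}
\kappa(\xi)=\kappa_0|\xi|^{-r}I+\kappa_1|\xi|^{-r-2}\xi\xi^T,
\end{equation}
where $(r,\kappa_0,\kappa_1)$ equals $(2,\frac1c,\frac1b-\frac1c)$, $(0,\frac1a,-\frac1a)$ and $(2s,1,0)$, respectively. In all cases
$$\gamma:=(n+2-r)/n\ne0 .$$
The kernel $K(x,z)\in T_xM\otimes T_zM$ is smooth for $x\neq z$. We regard $K_z=K(\cdot,z)$ as a vector field with values in $T_zM$. Since $K$ commutes with isometries, $\Lie_YK=0$ for $Y\in\kk$.

\subsection{Advected fields and first integrals}
Let $\theta$ be a section of a finite, possibly empty, direct sum of bundles of tensor densities. The Euler--Arnold equation with the passively advected field $\theta$ is
\begin{equation}\label{EA}
m_t+\Lie_um=0,\qquad \theta_t+\Lie_u\theta=0,\qquad u=Km .
\end{equation}
A \emph{polynomial} is a finite sum of functions $F(m,\dots,m,\theta,\dots,\theta)$, where $F$ is a multilinear form continuous in the $C^\infty$ topology. A function $F$ is a \emph{first integral} if
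\begin{equation}\label{conserved}
dF_{(m,\theta)}(\Lie_{Km}m,\Lie_{Km}\theta)=0 .
\end{equation}
The system \eqref{EA} is homogeneous in $m$ and in $\theta$. Hence, as for geodesic flows in finite dimensions, every bihomogeneous Taylor coefficient of a first integral at the origin is again a first integral.

Three kinds of integrals are always present. These are the energy $H=\frac12\langle m,Km\rangle$, the momenta $J_Y=\langle m,Y\rangle$ with $Y\in\kk$, and the \emph{local invariants} $\int_MP(m,\theta)$. Here $P$ is a density-valued polynomial differential operator that commutes with the identity component $\Diff_0(M)$. If $\eta$ is the flow of $u$, a local invariant equals $\int_M P(\eta^*m,\theta|_{t=0})$. Its conservation thus only expresses Noether's law $\eta^*m=\mathrm{const}$, which holds for every right-invariant metric.

\subsection{Examples: hidden integrals}

\begin{example}
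The Camassa--Holm equation on the circle conserves $\int(u^3+uu_x^2)\,dx$. The Taylor coefficients of the Floquet discriminant of its spectral problem give infinitely many further polynomial integrals, which are in general nonlocal \cite{CM}.
\end{example}

\begin{example}\label{FR}
For $a=c=0$ the function $\rho=\diver u$ satisfies $\rho_t+u\cdot\nabla\rho+\frac12\rho^2=-C$ with $C$ constant \cite{KLMP}. Let $f_i\sqrt\mu$ be advected half-densities, and put $q_i=\int f_i\,d\mu$ and $p_i=\frac12\int\rho f_i\,d\mu$. Integration by parts gives $\dot q_i=p_i$ and $\dot p_i=-\frac C2q_i$. Hence the cubic polynomials
$$p_iq_j-p_jq_i$$
are conserved. They are the angular momenta from which the commuting integrals of \cite{KLMP} are built. They are not generated by the integrals of the previous subsection, because they need not vanish when $f_i$ and $f_j$ have disjoint supports.
\end{example}

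\section{The classification of first integrals}\label{classification}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $n\ge2$ and let $A$ be of type {\rm(A)}, {\rm(B)} or {\rm(C)}. Every polynomial first integral of \eqref{EA} is a polynomial in $H$, in the $J_Y$ with $Y\in\kk$, and in finitely many local invariants. If it does not depend on $\theta$, it is a polynomial in $H$ and the $J_Y$ alone.
\end{theorem}

Applying this to the Taylor coefficients gives the following.

\begin{corollary}
Every first integral of $m_t+\Lie_{Km}m=0$ that is real-analytic near $m=0$ is, near $m=0$, a function of $H$ and the $J_Y$. There are at most $1+\dim\kk$ functionally independent integrals of this kind. If $M$ has no Killing fields, they are all functions of the energy.
\end{corollary}

In particular, no Lax pair whose spectral invariants are analytic at rest, and no Lenard--Magri chain of polynomial Hamiltonians, can produce a new integral.

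\subsection{Kernels on configuration spaces}
Let $E_1,\dots,E_p$ be natural vector bundles of finite order, such as jet bundles of tensor densities. We consider distributions $T(z_1,\dots,z_d;y)$, where $y=(y_1,\dots,y_p)$, on the space of configurations of $d+p$ distinct points of $M$. They take values in $\bigotimes T_{z_\alpha}M\otimes\bigotimes (E_i)_{y_i}$ and are symmetric in the $z_\alpha$. We call the $y_i$ \emph{passive} variables. On configurations of $d+1+p$ points define
\begin{equation}\label{Ddef}
\D T(z_0,\dots,z_d;y)=\sum_{\alpha=0}^d\Lie_{K_{z_\alpha}}T(z_{\hat\alpha};y).
\end{equation}
Here $z_{\hat\alpha}$ is the list with $z_\alpha$ omitted, and the Lie derivative acts on all arguments of $T$.

The operator $\D$ is a derivation of the symmetric product $\vee$, which sums the tensor product over all ways of distributing the $z_\alpha$ between the factors. We have $\D K=0$ because the Lie bracket is skew. For a vector field $X$,
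\begin{equation}\label{DX}
\D X(z_0,z_1)=[K_{z_0},X](z_1)+[K_{z_1},X](z_0)=-(\Lie_XK)(z_0,z_1),
\end{equation}
so $\D Y=0$ for $Y\in\kk$. We put $K^{[j]}=K^{\vee j}/j!$ and write $Y^\nu$ for the $\vee$-monomials in a basis of $\kk$.

Call $T$ \emph{extendible} if it is the restriction of a distribution of finite order on the larger set where the $z_\alpha$ may coincide with one another.

\begin{proposition}\label{key}
If $T$ is extendible and $\D T=0$, then $T$ is a linear combination of the sections
$$(K^{[j]}\vee Y^\nu)(z)\otimes I_1(y_1)\otimes\dots\otimes I_p(y_p),$$
where each $I_i$ is a smooth $\Diff_0(M)$-invariant section of $E_i$.
\end{proposition}

This is proved in Sections \ref{distant}--\ref{solving}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $F$ is bihomogeneous. By polarization we regard it as a multilinear form in $m_1,\dots,m_k$ and in independent advected fields $\theta_1,\dots,\theta_l$, symmetric in the momenta. We identify it with its kernel, a distribution of some order $N$ on $M^{k+l}$. Condition \eqref{conserved} becomes
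\begin{equation}\label{polarized}
\sum_{\alpha=0}^k\Big\langle \Lie_{Km_\alpha}F,\ \bigotimes_{\beta\ne\alpha}m_\beta\otimes\theta_1\otimes\dots\otimes\theta_l\Big\rangle=0 .
\end{equation}
Let $\lambda$ be the largest number of distinct points in a tuple belonging to $\supp F$. We shall lower $\lambda$ by subtracting integrals of the stated form. The first assertion then follows by induction.

Fix a partition $\Pi$ of the variables into $\lambda$ blocks, and let $\Delta_\Pi$ be the set of tuples with exactly these coincidences. Near $\Delta_\Pi$ the support of $F$ lies in $\Delta_\Pi$, since all other nearby tuples have more than $\lambda$ distinct points. Let $z_1,\dots,z_d$ be the positions of the blocks that consist of a single momentum. Call the other blocks passive, and let $y_1,\dots,y_p$ be their positions.

For the $i$-th passive block, with arguments $\phi_1,\dots,\phi_t$, form the section $\phi_1\otimes j^N\phi_2\otimes\dots\otimes j^N\phi_t$ of a natural bundle. Let $E_i$ be the dual bundle tensored with densities. By the structure theorem for distributions supported on a submanifold \cite[Theorem 2.3.5]{Ho}, $F$ is given near $\Delta_\Pi$ by pairing these sections and the $d$ single momenta with a unique distribution $T(z;y)$.

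The components of $T$ are obtained by testing $F$, in the positions of $\phi_2,\dots,\phi_t$, against Taylor monomials centered at $y_i$ times a cutoff. The cutoff need only keep each passive block away from all other blocks. Indeed, as long as the $z_\alpha$ are distinct, a tuple in its support then has more than $\lambda$ distinct points unless it lies in $\Delta_\Pi$. The same formula makes sense when some $z_\alpha$ coincide, so a partition of unity shows that $T$ is extendible.

Now insert into \eqref{polarized} arguments supported near a tuple of $\Delta_\Pi$, together with a momentum $m_0$ supported near one more point. If $m_\alpha$ belongs to a passive block, the remaining arguments are located near $\lambda+1$ distinct points, and the corresponding term vanishes. The other terms give $\D T=0$.

Proposition \ref{key} gives a formula for $T$. Read with the full kernel of $K$, this formula defines a multilinear form $F_\Pi$ on all of $M^{k+l}$. When all momenta are set equal, $F_\Pi$ is a polynomial in $H$, the $J_Y$ and local invariants. Tuples in $\supp F_\Pi$ have at most $\lambda$ distinct points, with equality only on $\Delta_\Pi$, and $F_\Pi=F$ near $\Delta_\Pi$. So the symmetrization of $F-\sum_\Pi F_\Pi$ in the momenta is a first integral with smaller $\lambda$.

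Finally, suppose that $l=0$. A passive block then consists of $t\ge2$ momenta, and the fibre of $E_i$ is the tensor product of $T_{y_i}M$ and $t-1$ duals of jet spaces of momenta. Dilation about $y_i$ acts on all these factors with nonzero weights of the same sign. So $E_i$ has no nonzero invariant section, and no local invariants occur.
\end{proof}

\section{Velocity fields of distant momenta}\label{distant}

\subsection{Jets of exterior fields}
A vector field is \emph{exterior} to a finite set $Z\subset M$ if it has the form $K\psi$, where the momentum $\psi$ vanishes near $Z$ and annihilates $\kk$. If $A$ is a differential operator, let $\hh_y$ be the space of formal solutions of $Au=0$ at $y$. Otherwise let $\hh_y$ be the space of all formal vector fields at $y$. Let $\hh^N_y$ be the corresponding space of $N$-jets, $N\geq1$.

\begin{lemma}\label{jets}
\begin{enumerate}
\item For distinct $y_1,\dots,y_p\in Z$, the $N$-jets at these points of the fields exterior to $Z$ fill $\bigoplus_i\hh^N_{y_i}$.
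\item The dimension of $\hh_y^N$ does not depend on $y$. An element of $\hh_y$ can have any value and any symmetric covariant derivative at $y$.
\item The closed Lie algebra generated by $\hh_y$ consists of all formal vector fields at $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a distribution $\ell$ supported at the $y_i$ annihilate all exterior fields. Then $K\ell$ agrees with some $Y\in\kk$ off $Z$, and hence off the $y_i$. So $\ell=AY+A\tau$, with $\tau$ supported at the $y_i$.

If $A$ is differential, the smooth momentum $AY$ has finite support and therefore vanishes. Thus $\ell=A\tau$ annihilates $\bigoplus\hh_{y_i}$. If $A$ is not differential, then $s$ is not an integer and $|\xi|^{2s}$ times a nonzero polynomial is never a polynomial. Comparing leading symbols gives $\tau=0$, so $\ell$ is smooth and vanishes. The claim follows by duality.

(2) If $A$ is not differential there is nothing to prove. If $A$ is an elliptic differential operator, its order is $r\ge2$, and the annihilator of $\hh_y^N$ consists of the $A\tau$ with $\tau$ of order at most $N-r$. So the dimension is constant and every $1$-jet occurs. In case (B) the formal solutions are the fields $u=\nabla g$ with $b\diver\nabla g=ag$. The $2$-jet of $g$ is constrained only by this equation at $y$, and both claims follow from the corresponding facts for the scalar equation. These descriptions also show that $\hh_y$ is infinite-dimensional.

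(3) The first part of the argument is a case of Cartan's classification, see \cite{SS}. By (2), the closed algebra $\mathfrak a$ in question has an element whose $1$-jet is that of the Euler field. Choose formal coordinates in which this element is the Euler field. Then $\mathfrak a$ is graded. It contains all affine fields, since symmetric matrices generate $\mathfrak{gl}(n)$.

Homogeneous fields of a given degree split into two inequivalent irreducible $\mathfrak{gl}(n)$-modules: the divergence-free fields and the multiples of the Euler field. The algebra $\mathfrak a$ has elements of arbitrarily high degree, and differentiating them shows that it contains all divergence-free fields. The first component of a divergence-free field is arbitrary. So if $\diver\mathfrak a$ contains a nonconstant function, it contains all linear functions and then all functions, and we are done. It remains to exclude the possibility that, for some formal function $f$, the function $\diver u+u\cdot\nabla f$ is constant for every $u\in\hh_y$, where $\diver$ is again the Riemannian divergence.

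If so, the second-order functional $u\mapsto\partial_1(\diver u+u\cdot\nabla f)(y)$ annihilates $\hh_y$. In cases (A) and (C) this requires $r=2$ and $\kappa(\xi)^{-1}v=\xi_1\xi$ for a fixed vector $v$. Taking $\xi\ne0$ with $\xi_1=0$ gives $v=0$, a contradiction.

In case (B), for $u=\nabla g$ and $u'=\nabla g'$ in $\hh_y$ we have
$$\diver[u,u']=\tfrac ab(\nabla g\cdot\nabla g'-\nabla g'\cdot\nabla g)=0 .$$
These brackets also preserve $e^f\mu$, so they annihilate $f$. By (2) their values span $T_yM$, so $f$ is constant. Then every $g$ is constant, which is false.
\end{proof}

Let $\Sym$ denote the trace-free symmetric matrices, and let $Ru$ be the trace-free symmetric part of $\nabla u$. Put
$$S(x,z)=R_xK(x,z),\qquad G(x,z)=R_xR_zK(x,z).$$

\begin{lemma}\label{Glemma}
For each $x\in M$, the set of $z\ne x$ with $G(x,z)\ne0$ is open and nonempty.
\end{lemma}

\begin{proof}
If the set is empty, $G(x,\cdot)$ is supported at $x$, and the principal symbol of $RKR^*$ at $x$ is a polynomial. Its quadratic form on $\Theta\in\Sym$ is
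$$\kappa_0|\Theta\xi|^2|\xi|^{-r}+\kappa_1(\xi\cdot\Theta\xi)^2|\xi|^{-r-2}.$$
This is a polynomial for all $\Theta$ only if $\kappa_1=0$, $r=2$ and $n=2$. So $M$ is a surface and $A=a+b\Delta$.

For $\Theta\ne0$ the field $v=KR^*(\Theta\delta_x)$ satisfies $Rv=0$ and $Av=0$ off $x$. Its leading singularity is a first derivative of the logarithm of the distance. It is therefore a meromorphic vector field with exactly one pole, which is simple. By Bochner's formula $\Delta v=2\mathcal Kv$, where $\mathcal K$ is the Gauss curvature. Hence $\mathcal K\equiv-a/2b$. The flat torus with $a=0$ is excluded in (A), so the Euler characteristic of $M$ is at most $-2$. But it equals the number of zeros of $v$ minus one.
\end{proof}

\subsection{Generalized sections}
From now on all bundles are complexified. A \emph{generalized section} is a linear functional on smooth compactly supported test sections. \emph{No continuity is assumed.} Generalized sections can be differentiated, multiplied by smooth functions, and paired with test sections in some of their variables. By partitions of unity, an identity that holds locally holds globally.

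In the next two lemmas the sections live on a configuration space, and $y$ stands for all variables that are not displayed.

\begin{lemma}\label{parallel}
Let $E\to M$ be a vector bundle with a connection, and let $U(x;y)$ be a generalized section with $\nabla_xU=0$. Then $U=\sum\sigma_i(x)U_i(y)$, where the $\sigma_i$ form a basis of the parallel sections of $E$ over $M$.

In particular, a generalized vector field $X(x;y)$ with $R_xX=0$ and $\nabla_x\diver_xX=0$ has the form $\sum Y_i(x)X_i(y)$ with $Y_i\in\kk$.
\end{lemma}

\begin{proof}
First let $x$ range over a coordinate box. By solving an ordinary differential equation we choose a frame in which the first equation reads $\partial_1U=0$. A test function whose integral in $x^1$ vanishes is the $x^1$-derivative of a test function, so $U$ does not depend on $x^1$. Pair the other equations with a bump function of $x^1$ and repeat. This gives $U=Q(x)U_0(y)$ with $Q$ smooth and invertible. The equation $(\nabla Q)U_0=0$ is a finite-dimensional linear condition on $U_0$. So the assertion holds on the box, with the parallel sections over the box.

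Now let $y$ vary near a fixed configuration, and let $M'$ be the complement of small balls about its points. Since $M'$ is connected, the local formulas patch to a formula with parallel sections over $M'$. As the balls shrink, these finite-dimensional spaces decrease, and they stabilize at the space of parallel sections over the punctured manifold. Such a section extends over each puncture. Indeed its radial limits exist, and they agree because small spheres are connected and transport along short arcs is close to the identity. The formula thus holds for $x\in M'$, and by the local statement and connectedness it holds for all $x$. The $U_i$ are unique, so they patch as $y$ varies.

For the last assertion, the hypotheses say that the symmetric part of $\nabla X$ is parallel. By the usual identity, $\nabla^2X$ is then a contraction of the curvature with $X$. So $(X,\nabla X)$ is parallel for a connection whose parallel sections are the affine vector fields. On a closed manifold these are Killing fields, by Yano's theorem \cite[Ch.~VI, \S3]{KN}.
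\end{proof}

\begin{lemma}\label{cancel}
Let $V,V'$ be finite-dimensional, and let $B:\Sym\times V\to V'$ be a bilinear map such that $B(S_0,\cdot)$ is injective for some $S_0$. Let $\Phi(z_1,\dots,z_d;x,y)$ be a $V$-valued generalized section, symmetric in the $z_\alpha$. Suppose that, in a local orthonormal frame at $x$,
$$\sum_{\alpha=0}^dB\big(S(x,z_\alpha),\Phi(z_{\hat\alpha};x,y)\big)=0 .$$
Then $\Phi=0$.
\end{lemma}

\begin{proof}
We work near a given configuration. By Lemma \ref{jets}, the components of $S(x,z)$ span $\Sym$ as $z$ runs over the complement of any finite set. Using bump functions, we can therefore choose momenta $\psi_1,\dots,\psi_{2d+1}$, depending smoothly on $x$, with $(RK\psi_i)(x)=S_0$. Their supports can be taken disjoint from each other and from the configuration.

For a set $I$ of indices, let $\Phi_I$ be the result of pairing $\Phi$ with the $\psi_i$, $i\in I$. The remaining $z_\alpha$ range near any $d-|I|$ of the original points. We show that $\Phi_I=0$ by downward induction on $l=|I|$. Pair the equation with $\psi_i$, $i\in I'$, where $|I'|=l+1$. The terms in which all these momenta enter $\Phi$ vanish by induction, or are absent if $l=d$. Hence $\sum_{i\in I'}\Phi_{I'\setminus\{i\}}=0$ for every $I'$. For a set with at least $2l+1$ elements, the inclusion matrix of $l$-subsets in $(l+1)$-subsets defines an injective map \cite{Go}. So all $\Phi_I$ vanish. The case $l=0$ is the claim.
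\end{proof}

\section{The short-wave limit}\label{limit}

\subsection{Symbols and wave variables}
The principal symbol of an operator from momenta to vector fields is a matrix-valued function $\varphi(x,\xi)$ on $T^*M\setminus0$. Vector fields act on such functions by
\begin{equation}\label{action}
\begin{gathered}
\Lie_u\varphi=\nabla_u\varphi-(\nabla u)\cdot\varphi,\\
B\cdot\varphi=(B^T\xi)\cdot\partial_\xi\varphi+B\varphi+\varphi B^T+(\tr B)\varphi,
\end{gathered}
\end{equation}
where $\nabla_u$ is the horizontal derivative. On functions homogeneous of degree $k$, the identity matrix acts as the scalar $k+n+2$. The symbol $\kappa$ is parallel, it is annihilated by skew matrices, and $I\cdot\kappa=n\gamma\kappa$.

A \emph{wave variable} is a point $t=(x,\xi)\in T^*M\setminus0$ carrying such a matrix index. Fix an integer $N_0$, and let $\PP$ be the space of matrix polynomials in $\xi$ of degree at most $N_0$. It is invariant under \eqref{action}. A test section is \emph{admissible} if, in each wave variable, its $\xi$-integral against every element of $\PP$ vanishes identically in the other variables.

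We consider linear functionals
$$\Phi_j(z_1,\dots,z_{d-2j};t_1,\dots,t_j;y),\qquad 0\le 2j\le d,$$
on admissible test sections, the points $z_\alpha,x_i,y_k$ being distinct. They are assumed symmetric in the $z_\alpha$ and in the $t_i$, and we put $\Phi_j=0$ for $2j>d$. Let $\D$ be given by \eqref{Ddef}, now acting on the wave variables as well. The sequence $(\Phi_j)$ is a \emph{chain} if, for $0\le2j\le d+1$,
\begin{equation}\label{chain}
\D\Phi_j=\sum_{i=1}^j(\Lie_{X_i}\kappa)(t_i),\qquad
X_i(x)=\Phi_{j-1}(x,z_0,\dots,z_{d-2j};t_{\hat\imath};y).
\end{equation}

\subsection{The chain of a kernel}

\begin{proposition}\label{exists}
Let $T\neq0$ be extendible, with $\D T=0$. Then for some $N_0$ there is a nonzero chain with $\Phi_0=T$ or $\Phi_0=0$.
\end{proposition}

\begin{proof}
Let $\tilde T$ be a symmetric extension of $T$ of finite order. Define $\D\tilde T$, also where the $z_\alpha$ collide, by the expression on the left of \eqref{polarized}. It is a distribution of some finite order $N_0$, supported where two of the $z_\alpha$ coincide.

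Let $w$ be admissible with $j$ wave variables, and let $\check w(v)=\int e^{i\xi\cdot v}w(\xi)\,d\xi$ be its Fourier transform in all of them. Replace $t_i$ by a pair of points $(x_i,x_i')$, put $v_i=\exp_{x_i}^{-1}x_i'$, and set
$$\omega_h(w)=h^{-rj}\chi(v)\,\check w(z;x_1,v_1/h;\dots;x_j,v_j/h;y),\qquad 0<h\le1 .$$
The second matrix index is moved to $x_i'$ by parallel transport. The cutoff $\chi$ equals $1$ near $v=0$ and keeps each pair away from the other points; changing it changes $\omega_h$ by $O(h^\infty)$. The normalization is such that, for one pair, the kernel of a classical operator of order $-r$ with principal symbol $\varphi$ gives $\int\varphi\cdot w+O(h)$ when tested on $\omega_h(w)$.

Put $\Phi_j^h(w)=\langle\tilde T,\omega_h(w)\rangle$. Let $e$ be the infimum of the numbers $e'$ such that $\Phi_j^h(w)=O(h^{-e'})$ for all $j$ and all admissible $w$. It is finite because $\tilde T$ has finite order, and $e\ge0$ because $\Phi_0^h=T$. We claim that on each admissible $w$ the $\Phi^h_j$ satisfy \eqref{chain} with an error $O(h^{1/2-e})$.

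By admissibility, $\omega_h(w)$ vanishes with its derivatives up to order $N_0$ on each diagonal $x_i=x_i'$. Hence $\langle\D\tilde T,\omega_h(w)\rangle=0$, by \cite[Theorem 2.3.3]{Ho}. This expression has three kinds of terms, according to the position of the source point $z_\alpha$ in \eqref{Ddef}.

\emph{The source is not in a pair.} Then $u=K_{z_\alpha}$ is smooth near all other points. In the coordinates $(x_i,v_i)$, the transpose of $\Lie_u$ is a first-order operator whose coefficient of $\partial_{v_i}$ vanishes at $v_i=0$. Taylor expansion in the $v_i$ shows that it maps $\omega_h(w)$ to an asymptotic series $\sum_{l\ge0}h^l\omega_h(w_l)$. Each $\check w_l$ is obtained from $\check w$ by a differential operator that is polynomial in $v$ and preserves the order of vanishing at each $v_i=0$. So $w_l$ is admissible and supported in $\supp w$. The leading operator is the transpose of \eqref{action}. These terms give the left side of \eqref{chain}.

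\emph{The source is in a pair and acts on a point outside the pair.} The coefficients are smooth in the source point, and $\tilde T$ does not depend on it. Integration over the source point gives $O(h^\infty)$ in $C^\infty$, because $\xi_i\ne0$ on $\supp w$.

\emph{The source is in the $i$-th pair and acts on its partner.} By \eqref{DX}, the two such terms add up to $-\langle\Lie_XK,\omega_h(w)\rangle$. Here $X$ is $\tilde T$ viewed as a vector field in one variable. We write this as $\langle X,\sigma_h\rangle$. The test section $\sigma_h$ is obtained by applying $K$ to $\omega_h(w)$ in one point of the pair, differentiating at most once, and restricting to the diagonal. The expansion of a classical pseudodifferential operator on oscillating functions gives $\sigma_h\sim\sum_{l\ge-1}h^l\omega_h(w'_l)$, where $w_l'$ has $j-1$ wave variables. The $w_l'$ are admissible, since only the $i$-th pair was involved. For smooth $X$ the operator $\Lie_XK$ has order $-r$ and principal symbol $\Lie_X\kappa$. So $w'_{-1}=0$ and $\langle X,w'_0\rangle=-\int\Lie_X\kappa\cdot w$. These terms give minus the right side of \eqref{chain}.

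In each expansion the remainder is negligible after finitely many terms, since $\tilde T$ has finite order. The terms with $l\ge1$ are $O(h^{1-e'})$ for all $e'>e$. This proves the claim.

Let $\Lambda$ be any linear functional, on the space of all functions of $h$, that vanishes on those which are $O(h^{1/2-e})$ as $h\to0$. Then $\Phi_j(w)=\Lambda(\Phi^h_j(w))$ is a chain. If $e<1/2$, choose $\Lambda$ with $\Lambda(1)=1$; then $\Phi_0=T$. If $e\ge1/2$, then $\Lambda$ annihilates constants and $\Phi_0=0$. By the definition of $e$, some $\Phi_j^h(w)$ is not $O(h^{1/2-e})$, and we choose $\Lambda$ nonzero on it.
\end{proof}

\section{Solutions of the limit equations}\label{solving}

We show that every chain is a multiple of $\kappa$ in each wave variable. In doing so we shall treat some wave variables as additional passive ones. All that Lemmas \ref{core} and \ref{tame} require of the passive variables is that vector fields act on them through finite jets at the points $y_k$. We usually omit them from the notation.

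\subsection{Multiples of the symbol of the energy}

\begin{lemma}\label{core}
Let $\Phi_j=f_j(z;x_1,\dots,x_j)\,\kappa(t_1)\otimes\dots\otimes\kappa(t_j)$ be a nonzero chain.
\begin{enumerate}
\item We have $f_0\ne0$.
\item The $f_j$ do not depend on the $x_i$, and $\D f_j=0$. For $2\le 2j\le d+1$,
$$Z_j(x)=f_{j-1}(x,z_0,\dots,z_{d-2j})-\sum_\alpha K(x,z_\alpha)f_j(z_{\hat\alpha})$$
is a combination of Killing fields in the variable $x$.
\item For any nonzero sequence with the properties in {\rm(2)}, the last nonzero term is $f_J=\sum_\nu Y^\nu(z)T_\nu(y)$, and $\Lie_uT_\nu=0$ near $y$ for every $u$ exterior to the points of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation \eqref{chain} reads
$$(\D f_j)\,\kappa^{\otimes j}+\sum_i\kappa\otimes\dots\otimes(V_i\cdot\kappa)\otimes\dots\otimes\kappa=0,$$
where
$$V_i=\nabla_{x_i}f_{j-1}(x_i,z;x_{\hat\imath})-\sum_\alpha\big(\nabla_{x_i}K(x_i,z_\alpha)\big)f_j(z_{\hat\alpha};x_1,\dots,x_j).$$
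The map $S\mapsto S\cdot\kappa$ is injective on $\Sym$ modulo $\C\kappa+\PP$, because a nonzero $S$ raises the power of $|\xi|$ in the denominator of \eqref{kappa}. Writing $\bar x$ for the other $j-1$ base points, we obtain
\begin{gather}
R_xf_{j-1}(x,z;\bar x)=\sum_\alpha S(x,z_\alpha)f_j(z_{\hat\alpha};x,\bar x),\label{tracefree}\\
\D f_j+\gamma\sum_i\tr V_i=0.\label{trace}
\end{gather}
By \eqref{tracefree} and Lemma \ref{cancel}, $f_{j-1}=0$ implies $f_j=0$. This proves (1).

Let $2\le 2j\le d$. Apply $R_{z_0}$ to \eqref{tracefree}, and use \eqref{tracefree} with $j+1$ in the terms with $\alpha\ge1$. With $z'=(z_1,\dots,z_{d-2j})$ this gives
\begin{multline*}
R_{z_0}R_xf_{j-1}(x,z_0,z';\bar x)=G(x,z_0)f_j(z';x,\bar x)\\
+\sum_{\alpha\ne\beta}S(x,z_\alpha)S(z_0,z_\beta)f_{j+1}(z'_{\hat\alpha\hat\beta};z_0,x,\bar x).
\end{multline*}
The left side and the last sum are symmetric under the exchange of $x$ and $z_0$, and so is $G$. Hence
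$$G(x,z_0)\big(f_j(z';x,\bar x)-f_j(z';z_0,\bar x)\big)=0 .$$
By Lemma \ref{Glemma}, for any configuration we can choose a further point $z_0$ with $G(x,z_0)\ne0$. Dividing locally by a component of $G$ and differentiating in $x$ gives $\nabla_xf_j=0$. By Lemma \ref{parallel}, $f_j$ does not depend on the $x_i$.

Now $V_i=\nabla Z_j(x_i)$. Equation \eqref{tracefree} says that $RZ_j=0$. Since $\gamma\ne0$, differentiating \eqref{trace} in $x_1$ gives $\nabla\diver Z_j=0$. By Lemma \ref{parallel}, $Z_j$ is a combination of Killing fields. Its divergence vanishes, so $\D f_j=0$ by \eqref{trace}. For $j=0$ this is \eqref{chain} itself. This proves (2).

Since $Z_{J+1}=f_J$, the section $f_J$ is a Killing field in each $z_\alpha$, and so $f_J=\sum Y^\nu T_\nu$. As $\D Y^\nu=0$, the equation $\D f_J=0$ becomes
$$\sum_\alpha\sum_\nu Y^\nu(z_{\hat\alpha})\,\Lie_{K_{z_\alpha}}T_\nu=0 .$$
Let $u=K\psi$ be exterior, and pair the variable $z_0$ with $\psi$. Since $\psi$ annihilates $\kk$, only the term $\alpha=0$ survives. Thus $\sum_\nu Y^\nu(z)\Lie_uT_\nu=0$ for $z$ in a nonempty open set. The monomials $Y^\nu$ are linearly independent there, because a Killing field is determined by its restriction to an open set. This proves (3).
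\end{proof}

\begin{remark}\label{freeze}
We may combine the identities $\Lie_uT_\nu=0$, for finitely many $u$, with coefficients that are smooth functions of the passive points. By Lemma \ref{jets} we can arrange, locally, that the resulting jet has value $0$ and any symmetric derivative $B$ at $y_1$, and vanishes to any given order at the other passive points. So if vector fields act at $y_1$ through their $1$-jets, as in \eqref{action}, then $B\cdot T_\nu=0$ in that variable for every symmetric $B$.
\end{remark}

\subsection{Rational symbols}
Let $\Rat_q$ be the space of functions $|\xi|^{-r-2q}P(\xi)$, where $P$ is a symmetric matrix of homogeneous polynomials of degree $2q$. These finite-dimensional spaces increase with $q$, and $B\cdot\Rat_q\subset\Rat_{q+1}$ for every matrix $B$.

Let $W_0\subset\Rat_1$ be spanned by $|\xi|^{-r}I$ and $|\xi|^{-r-2}\xi\xi^T$ and, if $n=2$, also by $|\xi|^{-r-2}\big(\xi(\xi^\perp)^T+\xi^\perp\xi^T\big)$. Its elements are fixed by $SO(n)$, and $\kappa\in W_0$. Put $W_1=W_0+\Rat_0$ and $S_0=\mathrm{diag}(1,-1,0,\dots,0)$.

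\begin{lemma}\label{poles}
Let $W'\subset W$ be consecutive terms of the sequence
$$W_0\subset W_1\subset\Rat_1\subset\Rat_2\subset\cdots.$$
If $\varphi\in W$ and $S_0\cdot\varphi\in W+\Sym\cdot W'+\PP$, then $\varphi\in W'+\PP$.
\end{lemma}

\begin{proof}
By homogeneity $\PP$ matters only if $r=0$, and then only through $\Rat_0\subset\PP$. So we may drop it from the hypothesis. The quadratic form $s_0=\xi_1^2-\xi_2^2$ is coprime to $|\xi|^2=\xi\cdot\xi$, and
\begin{equation}\label{raise}
S_0\cdot\big(|\xi|^{-r-2q}P\big)\equiv-(r+2q)|\xi|^{-r-2q-2}s_0P \pmod{\Rat_q}.
\end{equation}

If $W=\Rat_q$ with $q\ge2$, then $\Sym\cdot W'\subset W$. By \eqref{raise}, $|\xi|^2$ divides $P$, so $\varphi\in\Rat_{q-1}$.

If $W=\Rat_1$, comparison of the leading poles shows that $s_0P$ is proportional to $\xi\xi^T$ at each point of the complex cone $\xi\cdot\xi=0$. Hence $P=f(\xi)\xi\xi^T$ on the cone. Where $\xi_i\ne0$ we have $f=P_{ii}/\xi_i^2$. So $f$ is a regular function on the projective quadric, and is locally constant. The quadric is connected for $n\ge3$ and consists of two points for $n=2$. In both cases we can subtract an element of $W_0$ so that $P$ vanishes on the cone. Then $|\xi|^2$ divides $P$, and $\varphi\in W_1$.

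If $W=W_1$, we may assume that $r>0$ and $\varphi=|\xi|^{-r}P$, with $P$ constant and trace-free. Contract both matrix indices with $\xi$. Every element of $W_1+\Sym\cdot W_0$ becomes $|\xi|^{-r}$ times a quadratic form. By \eqref{raise}, $|\xi|^2$ divides $s_0\,(\xi\cdot P\xi)$, so $P=0$.
\end{proof}

We say that a chain \emph{takes values in} a finite-dimensional space $W$ if, in each wave variable, every $\Phi_j$ is a linear combination of elements of $W$ with coefficients that are generalized sections in the other variables. Equivalently, $\Phi_j$ vanishes on the admissible tests that annihilate $W$ in one wave variable.

\begin{lemma}\label{tame}
A chain with values in some $\Rat_q$ takes values in $\C\kappa$.
\end{lemma}

\begin{proof}
Suppose that the chain takes values in $W$, with $W'\subset W$ as in Lemma \ref{poles}. Consider \eqref{chain} in the variable $t_1$, modulo $W+\Sym\cdot W'+\PP$. The space $W$ is preserved by horizontal derivatives, by skew and scalar matrices, and by all operations on the other variables. The term $\Lie_{X_1}\kappa$ drops out because $\kappa\in W'$. What remains is
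$$\sum_\alpha S(x_1,z_\alpha)\cdot\Phi_j(z_{\hat\alpha})\equiv0 .$$
By Lemmas \ref{poles} and \ref{cancel}, with $V=(W+\PP)/(W'+\PP)$, the chain takes values in $W'$. After finitely many steps it takes values in $W_0$.

On $W_0+\Sym\cdot W_0+\PP$ let $\pi$ be the average over $SO(n)$ followed by reduction modulo $\C\kappa+\PP$. Since $\Sym$ has no nonzero invariant vector, $\pi$ annihilates $\Sym\cdot W_0$. For $\varphi$ with values in $W_0$ we therefore have
\begin{equation}\label{pi}
\pi(\Lie_u\varphi)=(\nabla_u-\gamma\diver u)\,\pi\varphi,\qquad \pi(\Lie_X\kappa)=0 .
\end{equation}
Let $k$ be the largest number of wave variables to which $\pi$ can be applied, in some $\Phi_j$, with a nonzero result. We must show that $k=0$.

Suppose that $k\ge1$. Apply $\pi$ to the first $k$ wave variables of each $\Phi_{k+j}$, and regard them as passive. By \eqref{pi} this gives a nonzero chain, and by the maximality of $k$ it takes values in $\C\kappa$. Lemma \ref{core} gives sections $T_\nu$ that are not all zero. Remark \ref{freeze}, with $B=I$ at one of the new passive points, gives $\gamma T_\nu=0$. This is a contradiction.
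\end{proof}

\subsection{General symbols}

\begin{lemma}\label{saturated}
Let $\varphi$ be a generalized section depending on $\xi\ne0$ and on other variables. If $B\cdot\varphi$ takes values in $\Rat_q+\PP$ for every symmetric $B$, then so does $\varphi$.
\end{lemma}

\begin{proof}
Since $\gamma\ne0$, the identity matrix acts invertibly on $\Rat_q+\PP$. Subtracting a section with values in this space, we may assume that $I\cdot\varphi=0$. Then $B\cdot\varphi$ takes values in $\Rat_{q+1}+\PP$ and is annihilated by $I$, so it vanishes. Combining these identities with coefficients that depend on $\xi$, we may put $B=I-\xi\xi^T/|\xi|^2$ in \eqref{action}. Then $B^T\xi=0$, and $B\varphi+\varphi B+(n-1)\varphi=0$. As $B$ is a projection and $n\ge2$, this forces $\varphi=0$.
\end{proof}

\begin{proposition}\label{wild}
Every chain takes values in $\C\kappa$.
\end{proposition}

\begin{proof}
Call a test section \emph{$q$-deep} in a wave variable if it annihilates $\Rat_q+\PP$ in that variable. Given a nonzero chain, let $k$ be the largest integer with the following property: for every $q$, some $\Phi_j$ is nonzero on an admissible test that is $q$-deep in $t_1,\dots,t_k$. Then for some $q_0\ge2$ all $\Phi_j$ vanish on tests that are $q_0$-deep in $k+1$ variables. If $k=0$, the chain takes values in $\Rat_{q_0}$ and Lemma \ref{tame} applies. Suppose that $k\ge1$.

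Restrict $\Phi_{k+j}$ to tests that are deep in $t_1,\dots,t_k$, and regard these variables as passive. Count an identity as true if it holds on $q$-deep tests for some $q$. The terms of \eqref{chain} with $i\le k$ then vanish, because $\Lie_X\kappa$ takes values in $\Rat_2$. We obtain a nonzero chain with values in $\Rat_{q_0}$.

Lemmas \ref{core} and \ref{tame} remain valid in this setting. Indeed, the transpose of $\Lie_u$ maps $(q+1)$-deep tests to $q$-deep ones, and their proofs use \eqref{chain} a bounded number of times. The other operations in these proofs are multiplication by functions of the base points and linear operations in non-passive variables, and these preserve depth.

We thus obtain sections $T_\nu$ such that, for every $q$, some $T_\nu$ is nonzero on a $q$-deep test. On the other hand, by Remark \ref{freeze} there is a $q$ such that $B\cdot T_\nu=0$ in the variable $t_1$, on $q$-deep tests and for all symmetric $B$. Keep $t_2,\dots,t_k$ deep, and extend $T_\nu$ linearly to arbitrary tests in $t_1$. Then $B\cdot T_\nu$ takes values in $\Rat_q+\PP$, and by Lemma \ref{saturated} so does $T_\nu$. Hence all $T_\nu$ vanish on $q$-deep tests, a contradiction.
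\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $T\ne0$, and let $(\Phi_j)$ be the chain given by Proposition \ref{exists}. By Proposition \ref{wild} it satisfies the hypothesis of Lemma \ref{core}. Part (1) of that lemma excludes $\Phi_0=0$, so $f_0=T$. Write the last nonzero term as $f_J=\sum Y^\nu T_\nu$.

We first show that each $T_\nu$ is a sum of products of invariant sections. This is trivial if $p=0$. Otherwise the values of exterior fields span $\bigoplus T_{y_i}M$, so the equations $\Lie_uT_\nu=0$ locally make $T_\nu$ parallel for a smooth connection. By the first paragraph of the proof of Lemma \ref{parallel}, $T_\nu$ is a smooth section.

At a configuration $y$, the $p$-tuples of formal vector fields that annihilate the Taylor series of $T_\nu$ form a closed Lie algebra. By Lemma \ref{jets} it contains $\bigoplus\hh_{y_i}$, and hence all $p$-tuples. So $T_\nu$ is invariant under $\Diff_0(M)$. Moreover, its value at $y$ is a sum of tensor products of vectors, each fixed by the connected group of jets of orientation-preserving diffeomorphisms fixing $y_i$. Since $M$ is oriented, each such vector extends to an invariant section $I_i$ of $E_i$. The group $\Diff_0(M)$ acts transitively on configurations, so $T_\nu$ is a sum of products $I_1\otimes\dots\otimes I_p$.

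Now put $f'_j=K^{[J-j]}\vee f_J$ for $j\le J$, and $f_j'=0$ for $j>J$. We have $\D f'_j=0$, since $\D$ is a derivation. The difference
$$f'_{j-1}(x,z)-\sum_\alpha K(x,z_\alpha)f'_j(z_{\hat\alpha})$$
consists of the terms in which $x$ is an argument of $f_J$, so it is a combination of Killing fields in $x$. Therefore $(f_j-f_j')$ has the properties in Lemma \ref{core}(2), and it vanishes for $j\ge J$. By Lemma \ref{core}(3) and induction on $J$, the section $T=f_0$ has the required form. This proves Proposition \ref{key}, and with it Theorem \ref{main}. \qed

\end{document}
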